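\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\title{{\large\bf A planar graph that is not $(9,2)$-DP-colourable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a planar graph that is not $(9,2)$-DP-colourable. Thus the ten colours given by
Thomassen's argument are optimal for $2$-fold DP-colouring of planar graphs, and Zhu's conjecture
that planar graphs are $(9,2)$-choosable does not extend to DP-colouring. We also show that our graph
is $(9,2)$-choosable, as is every plane triangulation assembled from tetrahedra and octahedra.
\end{abstract}

\section{Introduction}

A graph $G$ is {\em $(a,b)$-choosable} if, whenever each vertex $v$ has a list $L(v)$ of $a$ colours,
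one can select $b$-element sets $\phi(v)\subseteq L(v)$ that are disjoint on adjacent vertices. Such a
selection is a {\em $b$-fold $L$-colouring}. The {\em strong fractional choice number}
$ch_f^*({\cal G})$ of a class ${\cal G}$ is the infimum of the numbers $r$ such that all graphs in
${\cal G}$ are $(a,b)$-choosable whenever $a/b\ge r$. It measures whether asking for several colours
per vertex reduces the list size needed per colour.

For the class ${\cal Q}$ of triangle free planar graphs, degeneracy gives $(4m,m)$-choosability.
Jiang and Zhu \cite{JZ} showed that $ch_f^*({\cal Q})\ge 3+\frac1{17}$. They asked whether one colour
can be saved for some $m$, and in particular for $m=2$. Hu and Xu \cite{HX} answered the first question
by proving that these graphs are $(15m,4m)$-choosable.

For the class ${\cal P}$ of all planar graphs, Thomassen's proof of $5$-choosability \cite{Tho}
extends to $(5m,m)$-choosability \cite{Voi98}. No colour can be saved when $m=1$ \cite{Voi93}.
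The lower bound on $ch_f^*({\cal P})$ was raised to $4+\frac29$ by Zhu \cite{Zhu}, to $4+\frac13$ by
Xu and Zhu \cite{XZ}, and to $4+\frac25$ by Chappell \cite{Cha}. Zhu \cite{Zhu} conjectured that planar
graphs are $(5m-1,m)$-choosable for some $m$, and more strongly that they are $(9,2)$-choosable.
For identical lists the latter statement follows from the Four Colour Theorem, and Cranston and Rabern
\cite{CR} gave an independent proof.

Many arguments in this area work for DP-colouring, which was introduced by Dvo\v{r}\'ak and Postle
\cite{DP} and extended to multiple colouring by Bernshteyn, Kostochka and Zhu \cite{BKZ}. Here each
edge $uv$ carries a matching $M_{uv}$ between the colours of $u$ and the colours of $v$.
A {\em $b$-fold $(L,M)$-colouring} selects $b$-element sets $\phi(v)\subseteq L(v)$ so that, for every
edge $uv$, no colour of $\phi(u)$ is matched to a colour of $\phi(v)$. A graph is
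{\em $(a,b)$-DP-colourable} if such a colouring exists for all lists of size $a$ and all matchings.
Matching equal colours shows that this implies $(a,b)$-choosability. Replacing choosability by
DP-colourability in the definition of $ch_f^*$ gives the {\em strong fractional DP-chromatic number}
$\chi^{**}_{DP}$.

Thomassen's induction works for multiple DP-colouring, and the $(7m,2m)$ theorems for subclasses of
planar graphs in \cite{XXZ,ZZ} were proved in this setting. One might therefore hope to prove Zhu's
$(9,2)$ conjecture by an argument of the same generality. Our main result rules this out.

\begin{theorem}\label{main}
There is a planar graph $G$ that is not $(9,2)$-DP-colourable. Consequently, the least $a$ for which
all planar graphs are $(a,2)$-DP-colourable is $10$, and $\chi^{**}_{DP}({\cal P})\ge\frac92$.
\end{theorem}

The best earlier lower bound on $\chi^{**}_{DP}({\cal P})$ known to us is the value $\frac{22}5$
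inherited from \cite{Cha}. In the $1$-fold setting, the closest result is that of Bernshteyn and
Kostochka \cite{BK}, who found a planar bipartite graph that is not $(3,1)$-DP-colourable.

Theorem \ref{main} falls short of deciding Zhu's conjecture itself, and it does not improve the bounds
on $ch_f^*({\cal P})$ or $ch_f^*({\cal Q})$. In fact, we prove that the conjecture holds for the
triangulations from which $G$ is made. Let ${\cal T}$ be the class of plane triangulations obtained from
a triangle by repeatedly applying one of the following operations to an inner face $abc$.
\begin{itemize}
\item {\em Tetrahedral insertion}: add a vertex $z$ adjacent to $a,b,c$.
\item {\em Octahedral insertion}: add a triangle $a'b'c'$ and the six edges
$a'b$, $a'c$, $b'a$, $b'c$, $c'a$, $c'b$.
\end{itemize}

\begin{theorem}\label{list}
Every graph in ${\cal T}$ is $(9,2)$-choosable. So is the graph $G$ constructed for
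Theorem \ref{main}.
\end{theorem}

Two ingredients of our construction are familiar from \cite{Gut,Voi93,XZ,Zhu}: a triangle that is left
with too few colours, and many copies of a graph glued at two vertices, one for each colouring of those
vertices. The new ingredient is an octahedron with two twisted edges. It excludes four colourings of its
outer triangle that agree at one vertex, and nesting it lets us exclude enough colourings to finish.
With ordinary lists, no amount of nesting excludes more than one.

\section{The proof of Theorem \ref{main}}

Write $[n]=\{1,\ldots,n\}$. A {\em pair} is a set of two colours, and $ij$ stands for $\{i,j\}$.
In this section every list is $[9]$ and every colouring is $2$-fold. An edge is {\em straight} if its
matching is the identity.

A {\em gadget} is obtained from a member of ${\cal T}$ by deleting the three edges of the outer
triangle. The three outer vertices are its {\em terminals}. To {\em place} a gadget on a triangular
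face, draw it inside that face and identify its terminals with the corners, in any prescribed order.
This preserves planarity and creates no parallel edges. If we start with a triangle, make one insertion,
place gadgets on the new inner faces and delete the outer edges, then the result is again a gadget.

A set ${\cal S}$ of triples of pairs is {\em blockable} if there are a gadget with terminals $a,b,c$
and matchings on its edges such that no colouring $\phi$ of the gadget has
$(\phi(a),\phi(b),\phi(c))\in{\cal S}$. Blockability is preserved by taking subsets and by permuting the
three coordinates. It is also preserved by applying a permutation of $[9]$ to any one coordinate, since
we may rename the colours at one terminal and adjust the incident matchings.

\begin{lemma}\label{oct}
The set $\{(12,Y,Y): Y\in\{35,36,45,46\}\}$ is blockable.
\end{lemma}

\begin{proof}
Use the gadget given by one octahedral insertion. Make all edges straight except $ba'$ and $ca'$.
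Match colour $i$ at $b$ with $\sigma(i)$ at $a'$, and colour $i$ at $c$ with $\tau(i)$ at $a'$, where
in cycle notation
$$\sigma=(1\ 3)(2\ 5),\qquad \tau=(1\ 4)(2\ 6).$$
Then $\{\sigma(i),\tau(i)\}=\{1,i\}$ for $i\in\{3,4\}$, and $\{\sigma(j),\tau(j)\}=\{2,j\}$ for
$j\in\{5,6\}$. Hence $\sigma(Y)\cup\tau(Y)=\{1,2\}\cup Y$ for each of the four pairs $Y$.

If the terminals are coloured $(12,Y,Y)$, then each of $a',b',c'$ loses the same four colours
$\{1,2\}\cup Y$. The straight triangle $a'b'c'$ needs six distinct colours, and only five are left.
\end{proof}

We use two special forms of blockability.
\begin{itemize}
\item A binary relation $R$ on pairs is {\em excludable} if $\{(A,C,Z):(C,Z)\in R\}$ is blockable for
some, and hence every, pair $A$.
\item A family ${\cal F}$ of pairs is {\em removable} if $\{(A,B,C):C\in{\cal F}\}$ is blockable for
some, and hence all, pairs $A,B$.
\end{itemize}
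Removability is unaffected by renaming colours. Put
$${\cal C}=\{13,14,23,24\}.$$
Lemma \ref{oct} and the symmetries of blockability give the following facts.
\begin{itemize}
\item[(F1)] For any injections $f,g:[4]\to[9]$, the relation $\{(f(Y),g(Y)):Y\in{\cal C}\}$ is
excludable.
\item[(F2)] A family consisting of one pair is removable.
\item[(F3)] If ${\cal F}$ is removable and $Z$ is a pair, then ${\cal F}\times\{Z\}$ is excludable.
\end{itemize}

\begin{lemma}\label{stack}
Let ${\cal F},{\cal F}'$ be families of pairs contained in $[5]$. Assume that ${\cal F}$ is removable and
that $R_1,R_2$ are excludable relations. Suppose that for every $C\in{\cal F}'$ and every pair
$Z\subseteq[5]\setminus C$, we have
$$Z\in{\cal F}\quad\text{or}\quad (C,Z)\in R_1\cup R_2.$$
Then ${\cal F}'$ is removable.
\end{lemma}

\begin{proof}
Make a tetrahedral insertion of a vertex $z$ into $abc$, with straight edges $za,zb,zc$. Place gadgets
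on $(a,b,z)$, $(a,c,z)$ and $(b,c,z)$ that block, respectively,
\begin{gather*}
\{(67,89,Z):Z\in{\cal F}\},\\
\{(67,C,Z):(C,Z)\in R_1\},\qquad \{(89,C,Z):(C,Z)\in R_2\}.
\end{gather*}
Suppose that the resulting gadget has a colouring with $\phi(a)=67$, $\phi(b)=89$ and
$\phi(c)=C\in{\cal F}'$. Then $\phi(z)\subseteq[5]\setminus C$. By hypothesis, the terminals of one of
the three smaller gadgets carry a blocked triple, a contradiction.
\end{proof}

\begin{lemma}\label{star}
The family $\{15,25,35,45\}$ is removable.
\end{lemma}

\begin{proof}
Let $g_1$ send $1,2,3,4$ to $2,5,4,3$, and let $g_2$ send them to $5,1,4,3$. By (F1), the relations
$R_k=\{(C,g_k(C)):C\in{\cal C}\}$, $k=1,2$, are excludable. For each $C\in{\cal C}$, the table shows all
three pairs contained in $[5]\setminus C$.
$$
\begin{array}{c|ccc}
C & g_1(C) & g_2(C) & \text{third pair}\\ \hline
13 & 24 & 45 & 25\\
14 & 23 & 35 & 25\\
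23 & 45 & 14 & 15\\
24 & 35 & 13 & 15
\end{array}
$$
We apply Lemma \ref{stack} three times.

First take ${\cal F}=\{25\}$, which is removable by (F2), together with $R_1,R_2$. The first two rows
show that $\{13,14\}$ is removable. After renaming colours, so are $\{15,25\}$ and $\{35,45\}$.

Next take ${\cal F}=\{15,25\}$ with the same relations. The four rows show that ${\cal C}$ is removable.

Finally take ${\cal F}={\cal C}$ with the relations
$$\{15,25\}\times\{34\}\qquad\text{and}\qquad\{35,45\}\times\{12\},$$
which are excludable by (F3). Let $C\in\{15,25,35,45\}$, and let $Z\subseteq[5]\setminus C$ be a pair
outside ${\cal C}$. Since $Z\subseteq[4]$, it is $34$ or $12$. In the first case $C\in\{15,25\}$, and in
the second $C\in\{35,45\}$. Thus $(C,Z)$ lies in one of the two relations, as required.
\end{proof}

Take a plane $K_4$ on $u,v,x,y$ with straight edges. Place gadgets on its four faces, blocking the
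following triples.
$$
\begin{array}{c|ll}
\text{terminals} & \multicolumn{2}{c}{\text{blocked triples}}\\ \hline
(u,v,x) & (67,89,Y), & Y\in\{15,25,35,45\}\\
(u,v,y) & (67,89,Y), & Y\in\{15,25,35,45\}\\
(u,x,y) & (67,Y,[4]\setminus Y), & Y\in\{13,14,23,24\}\\
(v,x,y) & (89,Y,[4]\setminus Y), & Y\in\{12,14,23,34\}
\end{array}
$$
The first two gadgets exist by Lemma \ref{star}. The third exists by (F1), with $f$ the identity and
$g=(1\ 2)(3\ 4)$. Its relation becomes that of the fourth when colours $2$ and $3$ are interchanged.
Delete the edge $uv$, and call the resulting plane graph $H$. The vertices $u$ and $v$ lie on a common
face of $H$.

\begin{lemma}\label{H}
For any pairs $A,B$, there are matchings on the edges of $H$ for which no colouring has $\phi(u)=A$ and
$\phi(v)=B$.
\end{lemma}

\begin{proof}
By renaming colours at $u$ and at $v$, it suffices to treat $A=67$ and $B=89$. Use the matchings
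described above, and suppose that $\phi$ is such a colouring. The straight edges make $\phi(x)$ and
$\phi(y)$ disjoint subsets of $[5]$. The first two gadgets keep colour $5$ out of both sets. Hence
$\phi(y)=[4]\setminus\phi(x)$. Each of the six possible values of $\phi(x)$ is now excluded by the third
or the fourth gadget.
\end{proof}

Take a copy $H_{A,B}$ of $H$ for each of the $36^2$ choices of pairs $A,B\subseteq[9]$, and equip it with
the matchings from Lemma \ref{H}. Let $G$ be the union of these copies, where they share $u$ and $v$
and are otherwise disjoint. Since $u$ and $v$ lie on a common face of $H$, the graph $G$ is planar.
A colouring $\phi$ of $G$ would contradict Lemma \ref{H} in the copy $H_{\phi(u),\phi(v)}$.
So $G$ is not $(9,2)$-DP-colourable, and $\chi^{**}_{DP}({\cal P})\ge\frac92$.

For completeness, we recall why ten colours suffice. This is Thomassen's induction \cite{Tho}.
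Consider a near-triangulation in which the ends of an outer edge $v_1v_2$ are properly precoloured, the
other outer vertices have at least six colours, and the inner vertices have at least ten. We claim that
the precolouring extends. This is clear for a triangle. If the outer cycle has a chord, colour the side
containing $v_1v_2$ first and the other side second. Otherwise let $p\ne v_2$ be the outer neighbour of
$v_1$, and let $q\ne v_1$ be the outer neighbour of $p$. Reserve four colours at $p$ that are not matched
to colours of $\phi(v_1)$. Delete their partners from the lists of the inner neighbours of $p$, and colour
the graph without $p$ by induction. At most two reserved colours are matched to colours of $\phi(q)$, so
two remain for $p$. The claim follows. Every planar graph is a subgraph of a triangulation, so
Theorem \ref{main} is proved.

\section{The proof of Theorem \ref{list}}

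We now work with ordinary lists. The first lemma says that the inner triangle of an octahedron either
has too few colours or has enough colourings to survive one restriction from each of the seven inner
faces.

\begin{lemma}\label{triangle}
Let $F_1,F_2,F_3$ be sets of at least five colours, not all equal to the same $5$-element set. For each
nonempty $J\subseteq[3]$, let at most one tuple of pairs indexed by $J$ be declared forbidden. Then there
are mutually disjoint pairs $Z_i\subseteq F_i$ such that $(Z_j)_{j\in J}$ is not forbidden for any $J$.
\end{lemma}

\begin{proof}
Passing to subsets, we may assume that the three sets have size five and are not all equal.

Suppose first that, after renumbering the sets, there are four pairs $Z_1\subseteq F_1$ satisfying
\begin{equation}\label{four}
|F_2\setminus Z_1|\ge4\quad\text{and}\quad |F_3\setminus Z_1|\ge4.
\end{equation}
Keep three of them that are not forbidden for $J=\{1\}$. For each of these, choose $4$-element sets
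$S_i\subseteq F_i\setminus Z_1$, $i=2,3$, and a bijection $\theta:S_2\to S_3$ that fixes every element
of $S_2\cap S_3$. Each of the six pairs $Z_2\subseteq S_2$ gives a triple
$$(Z_1,\ Z_2,\ \theta(S_2\setminus Z_2))$$
of mutually disjoint pairs. We obtain $18$ triples, and any two with the same first coordinate differ in
both other coordinates. Thus each of $J=\{2\},\{3\},\{2,3\}$ excludes at most three triples, and each of
$J=\{1,2\},\{1,3\},\{1,2,3\}$ excludes at most one. At least six triples survive.

If some colour lies in just one set, say $F_1$, then the four pairs in $F_1$ containing it satisfy
(\ref{four}). We may therefore assume that every colour of $U=F_1\cup F_2\cup F_3$ lies in at least two
sets. The sets $E_i=U\setminus F_i$ are then mutually disjoint and have a common size $t\ge1$.
Since $E_2\cup E_3\subseteq F_1$, we have $t\le2$. If $t=2$, then the four pairs with one colour in
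$E_2$ and one in $E_3$ satisfy (\ref{four}).

It remains to treat $t=1$. Now $|U|=6$, and $E_i=\{e_i\}$ for three distinct colours $e_i$. By inclusion
and exclusion, the number of ordered partitions $(Z_1,Z_2,Z_3)$ of $U$ into pairs with $e_i\notin Z_i$ for
all $i$ is
$$90-3\cdot30+3\cdot12-6=30.$$
A forbidden tuple excludes at most six of them if $|J|=1$, and at most one if $|J|\ge2$. Altogether at
most $3\cdot6+4=22$ are excluded.
\end{proof}

\begin{lemma}\label{one}
Give each non-terminal vertex of a gadget a list of nine colours. Then at most one assignment $(A,B,C)$
of pairs to the terminals $a,b,c$ fails to extend to a $2$-fold colouring from these lists.
\end{lemma}

\begin{proof}
Call an assignment {\em bad} if it fails to extend. We use induction on the number of vertices.
A gadget consisting only of its terminals has no bad assignment. Any other gadget consists of a first
insertion and smaller gadgets placed on the resulting faces. By induction, each smaller gadget has at
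most one bad assignment.

Suppose that the first insertion is tetrahedral, with new vertex $z$, and that $(A,B,C)$ is bad. At least
three colours, and hence at least three pairs, are available at $z$. Each of the three smaller gadgets
excludes at most one of these pairs, so each excludes exactly one. In particular, the unique bad
assignment on $(a,b,z)$ begins with $A,B$, and the one on $(a,c,z)$ begins with $A,C$. This determines
$(A,B,C)$.

Suppose that the first insertion is octahedral and that $(A,B,C)$ is bad. Each of the sets
$$L(a')\setminus(B\cup C),\qquad L(b')\setminus(A\cup C),\qquad L(c')\setminus(A\cup B)$$
has at least five colours. The seven new faces meet $\{a',b',c'\}$ in its seven nonempty subsets.
With $A,B,C$ fixed, the gadget on each face forbids at most one colouring of the corresponding subset.
By Lemma \ref{triangle}, the three displayed sets must equal one $5$-element set $F$. As the lists have
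size nine,
$$L(a')=F\cup B\cup C,\qquad L(b')=F\cup A\cup C,\qquad L(c')=F\cup A\cup B,$$
and all these unions are disjoint. Hence $A=L(b')\setminus L(a')$, $B=L(a')\setminus L(b')$ and
$C=L(a')\setminus L(c')$. Again $(A,B,C)$ is determined.
\end{proof}

Give a graph in ${\cal T}$ lists of size nine. Its outer triangle has more than one $2$-fold colouring,
and by Lemma \ref{one} all but at most one of them extend. So the graph is $(9,2)$-choosable.

Now give $G$ lists of size nine, colour $u$ and $v$ arbitrarily, and consider one copy of $H$. Each of
its four gadgets has at most one bad assignment. At least ten pairs are available at $x$. Choose one that
is not the value at $x$ of a bad assignment of any of the three gadgets containing $x$. At least three
pairs are then available at $y$, and the gadget on $(u,v,y)$ excludes at most one. Choose another.
The colouring now extends to all four gadgets. Doing this in every copy of $H$ proves
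Theorem \ref{list}.

\section{Some open questions}

Planar graphs need $5m$ colours for $m$-fold DP-colouring when $m=1$, by \cite{Voi93}, and when $m=2$,
by Theorem \ref{main}. Our proof uses a coincidence special to $m=2$: a vertex inserted into a coloured
triangle can be left with just three choices, and it creates three faces in which to exclude them.
For $(14,3)$-colouring it has at least ten choices.

\begin{question}
Is every planar graph $(14,3)$-DP-colourable?
\end{question}

For lists, Lemma \ref{one} suggests the following strengthening of Zhu's conjecture.

\begin{question}\label{unique}
Let a plane triangulation have lists of size nine. Must all but at most one of the $2$-fold colourings of
its outer triangle extend?
\end{question}

Our argument for Lemma \ref{one} treats the tetrahedron and the octahedron. To answer
Question \ref{unique} by the same induction, one would have to treat the other $4$-connected
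triangulations, with one colouring forbidden on each inner face. By Lemma \ref{oct}, the DP version of
Question \ref{unique} fails already for the octahedron.

Finally, the known bounds now read
$$\tfrac{22}5\le ch_f^*({\cal P})\le\chi^{**}_{DP}({\cal P})\qquad\text{and}\qquad
\chi^{**}_{DP}({\cal P})\ge\tfrac92.$$

\begin{question}
Is $ch_f^*({\cal P})<\chi^{**}_{DP}({\cal P})$? Is $ch_f^*({\cal Q})<\chi^{**}_{DP}({\cal Q})$?
\end{question}

\end{document}
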